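\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\F}{\mathbb F}

\title[A cohomological form of Kuhlmann's axioms]{A cohomological form of Kuhlmann's axioms for valued fields in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12J10, 12L12, 11S31}

\begin{document}

\begin{abstract}
Kuhlmann's candidate for an axiomatization of $\F_p((t))$ has two parts:

\noindent\quad Part 1. The axioms of Ax--Kochen--Ershov, together with defectlessness.

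\noindent\quad Part 2. An approximation scheme for additive polynomials.

\noindent We determine the algebraic content of Part 2, for henselian defectless fields of any rank and any finite degree of imperfection. The scheme holds if and only if the top Kato cohomology group of the maximal tame extension vanishes. It is also equivalent to a version in several variables of Kaplansky's theorem on pseudo-Cauchy sequences, which concerns arbitrary polynomials. Over Part 1, it is equivalent to the reciprocity law of local class field theory, and to an explicit list of sentences with no coefficients other than $t$. We do not decide whether Kuhlmann's axioms are complete.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Acknowledgement}

Several of our tools come from earlier work. The equation $x_0^p-x_0+\sum_{0<i<p}t^ix_i^p=c$, on which everything turns, was singled out by Kuhlmann \cite{Ku1}. The passage from a polynomial of least degree to an additive one is Kaplansky's in one variable \cite{Kap}. The triangular substitutions of Section 6 are those of van den Dries and Kuhlmann \cite{DK}, and appear in Tits's work on unipotent groups. Proposition \ref{cartier} is close in spirit to Rosengarten's rigidity theorem for permawound groups \cite{R}. Case 1 of Proposition \ref{HN} adapts the proof that a henselian field is existentially closed in a separable completion \cite{Ku2}\cite{MB}.

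\section{Introduction}

\subsection{The problem of axiomatizing a local field}
One asks for a list of algebraic properties from which all first-order properties of a given local field follow. For $\mathbb Q_p$, Ax--Kochen and Ershov found such a list (cf.~\cite{AxK}): the field is henselian of characteristic zero, the residue field is $\F_p$, and the value group is a $\mathbb Z$-group with least positive element $v(p)$.

\subsection{The situation in positive characteristic}\label{1.2}
For the Laurent series field over a finite field $k$ of characteristic $p$, the analogous list is
\[
(\mathrm{AKE})\qquad
\begin{array}{l}
(K,v)\text{ is henselian and defectless of characteristic }p,\\
vK\text{ is a }\mathbb Z\text{-group, and }Kv=k.
\end{array}
\]
Let $t$ be an element of least positive value. Kuhlmann \cite{Ku1} constructed, for $k=\F_p$, a model of (AKE) which violates the sentence
\begin{equation}\label{kuhl}
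\forall c\ \exists x_0,\dots,x_{p-1}:\quad v\Bigl(c+x_0-\sum\nolimits_{i<p}t^ix_i^p\Bigr)\ge0 ,
\end{equation}
although it is true in $\F_p((t))$. He proposed the following addition to the list.

\begin{defn}[\cite{Ku1}]
A sum $S=S_1+\dots+S_n$ of additive subgroups of $K$ is \emph{pseudo direct} if for each nonzero $s\in S$ there are $a_i\in S_i$ with
\[
v\Bigl(\sum a_i\Bigr)=\min v(a_i)\quad\text{and}\quad v\Bigl(s-\sum a_i\Bigr)>v(s).
\]
The field satisfies (PDOA) if, whenever $f_1,\dots,f_n\in K[X]$ are additive and $S=\sum f_i(K)$ is pseudo direct, the set $\{v(c-s)\mid s\in S\}$ has a maximum (possibly $\infty$) for every $c\in K$.
\end{defn}

Kuhlmann showed that maximal fields satisfy (PDOA). Optimal approximation without the pseudo direct hypothesis was proved for local fields in \cite{DK} and for extremal fields of finite degree of imperfection in \cite{AK}. These results derive the scheme from stronger completeness properties, and we know of no earlier algebraic characterization of it for imperfect fields.

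The existential theory of $k((t))$ is decidable \cite{AF}. With $t$ as a parameter, decidability follows from resolution of singularities \cite{DS}\cite{ADF}, of which a proof has recently been announced (see \cite[Remark 2]{PS}). We make no use of resolution.

\subsection{The problems treated here}\label{1.3}
A perfect henselian field is defectless exactly when its maximal tame extension $K^{\tr}$ is algebraically closed, and exactly when it has no proper immediate algebraic extension. These equivalences underlie the model theory of tame fields \cite{Ku2}. We ask for their counterparts when $K$ is imperfect.

\smallskip
\noindent\textbf{Problem 1.} Which property of $K^{\tr}$ corresponds to (PDOA)?

\smallskip
\noindent\textbf{Problem 2.} Does (PDOA), which mentions only special additive polynomials, control arbitrary polynomials along pseudo-Cauchy sequences in several variables?

\smallskip
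To state the answers, put $\Gamma=vK\otimes\mathbb Q$. A \emph{cut} is a nonempty initial segment $C\subset\Gamma$ with no largest element. A \emph{nest} with cut $C$ is a decreasing family of balls $\{x\in K\mid v(x-a_\delta)\ge\delta\}$, $\delta\in C$, with $a_\delta\in K$. A \emph{limit} of the nest is an element $x$ of a valued extension with $v(x-a_\delta)\ge\delta$ for all $\delta\in C$.

\begin{thm}\label{main}
Let $(K,v)$ be henselian of characteristic $p$, and assume
\[
[K:K^p]=(vK:p\,vK)\,[Kv:(Kv)^p]=p^r<\infty .
\]
Then the following conditions are equivalent.
\begin{itemize}
\item[(A)] $K$ satisfies {\rm(PDOA)}.
\item[(H)] Kato's group $H^{r+1}_p(K^{\tr})$ is zero.
\item[(N)] Any finitely many nests in $K$ whose cuts are translates of one another acquire limits in a single immediate extension in which $(K,v)$ is existentially closed.
\end{itemize}
They imply that $K$ is defectless, and they pass to finite extensions and to coarsenings. In {\rm(N)} one can take the henselization of a purely transcendental extension.
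\end{thm}

The displayed hypothesis holds for every defectless field with $[K:K^p]<\infty$.

\begin{thm}\label{lcft}
Let $K$ be a model of {\rm(AKE)}, and let $t$ have least positive value. Then the following conditions are equivalent.
\begin{itemize}
\item[(a)] $K$ satisfies {\rm(PDOA)}.
\item[(b)] For every power $q>1$ of $p$ and every $0\le j<q-1$,
\[
\forall c\ \exists x_0,\dots,x_{q-1}:\quad v\Bigl(c+x_j-\sum\nolimits_{i<q}t^ix_i^q\Bigr)\ge0 .
\]
\item[(c)] $\Br(L^{\ur})=0$ for every finite extension $L/K$.
\item[(d)] $L^\times/N_{M/L}M^\times\cong\Gal(M/L)^{\mathrm{ab}}$ for all finite extensions $M\supset L\supset K$ with $M/L$ Galois.
\end{itemize}
\end{thm}

\subsection{Strategy of the proof}
The argument has four steps.

\smallskip
\noindent(1) \textbf{Cartier operators} (Section 3). Condition (H) says that one operator $1-\lambda$ is onto $K^{\tr}$. We deduce that $1-T$ is onto for every $p^{-1}$-linear endomorphism $T$ of a finite-dimensional space over $K^{\tr}$.

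\smallskip
\noindent(2) \textbf{Cleaning up to a cut} (Section 4). Given an additive polynomial $g$, one can remove leading terms from $c\in K$ by subtracting values of $g$. Removing them one at a time need not terminate. We remove them all at once by solving an equation over $K^{\tr}$ and taking a trace.

\smallskip
\noindent(3) \textbf{Applications of cleaning} (Sections 5 and 6). We obtain (A) and (N). For (N), Hasse derivatives and Lucas's theorem reduce an arbitrary polynomial to an additive one.

\smallskip
\noindent(4) \textbf{Test polynomials} (Section 7). Both (A) and (N) solve a family of equations generalizing \eqref{kuhl}, and these equations give back (H).

\smallskip
Section 8 proves Theorem \ref{lcft} and compares the perfect and imperfect cases.

\subsection{Conventions}
Valuations have arbitrary rank. The letters $q$ and $Q$ denote powers of $p$. For general valuation theory we refer to \cite{EP}\cite{Ku2}.

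\section{The setting}

\noindent\fbox{\textbf{Setting (S)}}

\smallskip
The field $(K,v)$ satisfies the hypotheses of Theorem \ref{main}. We choose $t_1,\dots,t_r$ consisting of elements whose values form a basis of $vK/p\,vK$ and of units whose residues form a $p$-basis of $Kv$. For each $q$, every $x\in K$ then has a unique expansion
\begin{equation}\label{basis}
x=\sum_{I\in\{0,\dots,q-1\}^r}t^Ix_I^q,\qquad\text{and}\qquad v(x)=\min_I v(t^Ix_I^q).
\end{equation}
A basis with this minimum property is called a \emph{valuation basis}. Put $\lambda_q(x)=x_0$, $\lambda=\lambda_p$ and $\theta=1-\lambda$. The map $\lambda_{p^i}=\lambda^i$ is additive, and
\begin{equation}\label{lambda}
\lambda_q(a^qx)=a\lambda_q(x),\qquad v(\lambda_qx)\ge v(x)/q,\qquad \lambda_q(x)\equiv x\pmod{\theta K}.
\end{equation}

We have $\theta K=\{y^p-y\mid y\in K\}+\sum_{I\ne0}t^IK^p$. Multiplication by $d\log t_1\wedge\dots\wedge d\log t_r$ therefore identifies $K/\theta K$ with the group $H_p^{r+1}(K)$ of \cite{Kato}. In particular, the surjectivity of $\theta$ does not depend on the $p$-basis. For $r=1$, sending $a$ to the cyclic algebra $[a,t_1)$ identifies $K/\theta K$ with $\Br(K)[p]$ (cf.~\cite[9.2]{GS}).

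Let $K^{\ur}\subset K^{\tr}$ be the inertia field and the ramification field. We use these standard facts.
\begin{itemize}
\item[1.] The absolute Galois group of $K^{\tr}$ is a pro-$p$ group.
\item[2.] $K^{\tr}$ is spanned over $K^{\ur}$ by the $\pi$ with $\pi^{q-1}\in K^\times$ for some $q>1$.
\item[3.] Formula \eqref{basis} holds in $K^{\tr}$ with the same $t_i$. So $\lambda$ extends equivariantly to $K^{\tr}$, and (H) reads $\theta K^{\tr}=K^{\tr}$.
\item[4.] A finite tame Galois extension contains an integral element of trace $1$.
\item[5.] For $L/K$ finite, $L^{\tr}=LK^{\tr}$, and $L/K$ has the same defect as $L^{\tr}/K^{\tr}$.
\end{itemize}

For a cut $C$ and $\varepsilon\in\Gamma\cup\{\infty\}$, we write $\varepsilon>C$ if $\varepsilon\notin C$. A \emph{window} of $C$ is a set $\{\delta\in C\mid\delta\ge\delta_0\}$ with $\delta_0\in C$. For $j>0$, an additive map $T$ of vector spaces is \emph{$p^j$-linear} if $T(au)=a^{p^j}T(u)$, and \emph{$p^{-j}$-linear} if $T(a^{p^j}u)=aT(u)$.

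\section{Cartier operators over the maximal tame extension}

\begin{prop}\label{cartier}
Let $F$ be a field with a finite $p$-basis and pro-$p$ absolute Galois group, such that $\theta F=F$. Let $V$ be a finite-dimensional $F$-space, and let $T_j:V\to V$ be $p^{-j}$-linear for $1\le j\le m$. Then $1-\sum T_j$ is surjective.
\end{prop}

\begin{proof}
\textbf{Step 1.} Reduction to $m=1$.

Let $V_j$ be the group $V$ with $a\in F$ acting as $a^{p^j}$; it is finite-dimensional. On $V_0\oplus\dots\oplus V_{m-1}$ the map
\[
T(y_0,\dots,y_{m-1})=\Bigl(\sum\nolimits_jT_jy_{j-1},\ y_0,\dots,y_{m-2}\Bigr)
\]
is $p^{-1}$-linear. If $(1-T)y=(c,0,\dots,0)$, then all $y_j$ are equal and $y_0-\sum T_jy_0=c$.

\smallskip
\noindent\textbf{Step 2.} Induction on $\dim V$ for a $p^{-1}$-linear $T$.

Every $p^{-1}$-linear map $V\to F$ is $\lambda\circ\ell$ for a unique $\ell\in V^*$. So the rule $\ell\circ T=\lambda\circ\Phi(\ell)$ defines a $p$-linear endomorphism $\Phi$ of $V^*$. If $\Phi$ is nilpotent, so is $T$, and $1-T$ is invertible.

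Otherwise the spans of the sets $\Phi^n(V^*)$ stabilize at a subspace $E\neq0$ which is spanned by $\Phi(E)$. The $\Phi$-fixed vectors of $E\otimes F^{\mathrm{sep}}$ then form an $\F_p$-space of dimension $\dim E$ \cite[4.1]{Katz}. A pro-$p$ group acting on it fixes a nonzero vector. Hence there is $0\ne\ell\in V^*$ with $\ell\circ T=\lambda\circ\ell$. Now $1-T$ is onto on $\ker\ell$ by induction, and it induces $\theta$ on $V/\ker\ell=F$. So it is onto on $V$.
\end{proof}

\begin{cor}\label{perm}
Suppose that $(K,v)$ satisfies {\rm(S)} and {\rm(H)}.
\begin{itemize}
\item[(1)] Every finite extension $L$ satisfies {\rm(S)} and {\rm(H)}.
\item[(2)] For a coarsening $w$ of $v$, the field $(K,w)$ satisfies {\rm(S)} and {\rm(H)}, and $Kw$ with the induced valuation $\bar v$ satisfies {\rm(S)}.
\item[(3)] $K$ is defectless.
\end{itemize}
\end{cor}

\begin{proof}
(1) Each of the three indices in (S) is unchanged by a finite extension. The operator $\lambda$ of $L^{\tr}$ is $p^{-1}$-linear on a finite-dimensional $K^{\tr}$-space, so Proposition \ref{cartier} gives (H).

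(2) Put $\kappa=Kw$. The fundamental inequality gives
\begin{align*}
[K:K^p]&\ge(wK:p\,wK)[\kappa:\kappa^p]\\
&\ge(wK:p\,wK)(\bar v\kappa:p\,\bar v\kappa)[Kv:(Kv)^p]=[K:K^p].
\end{align*}
Equality holds throughout, and both valuations are henselian. The ramification field of $w$ is a union of finite separable extensions of $K^{\tr}$, and $\theta$ is onto on each of them by Proposition \ref{cartier}.

(3) By Fact 5 we may assume $K=K^{\tr}$. Every finite extension is then a tower of extensions given by $x^p-x=c$ or $x^p=c$. By (1), it is enough to show that a nontrivial extension of either kind is not immediate. We may take $c\in\sum_{I\ne0}t^IK^p$; in the first case this uses $c\in\theta K$, and $v(c)<0$ by Hensel's lemma. In both cases $v(c-x^p)>v(c)$. By \eqref{basis}, no $y\in K$ satisfies $v(c-y^p)>v(c)$. So no $y\in K$ satisfies $v(x-y)>v(x)$.
\end{proof}

\section{Cleaning up to a cut}

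\begin{lem}\label{key}
Let $F$ satisfy {\rm(S)} and {\rm(H)}, and let $C$ be a cut in $\Gamma=vF\otimes\mathbb Q$. Let $U$ be a valued $F$-space with a finite valuation basis $(e_k)$ and values in $\Gamma$. For finitely many integers $j\ne0$, let $T_j:U\to U$ be $p^j$-linear with
\[
v(T_ju)\ge\chi_j(v(u)),\qquad\chi_j(\delta)=p^j\delta+\beta_j,\quad\beta_j\in\Gamma .
\]
Assume that $\chi_j(\delta)>\delta$ on a window of $C$. Then, for all sufficiently large $\delta_0\in C$ and every $c\in U$ with $v(c)\ge\delta_0$, there is $u\in U$ with
\[
v(u)\ge\delta_0\quad\text{and}\quad v\Bigl(c-u-\sum T_ju\Bigr)>C .
\]
\end{lem}

\begin{proof}
If $\chi_j(\delta)>C$ for some $\delta\in C$, we take $\delta_0\ge\delta$ and discard $T_j$. So assume $\chi_j(C)\subset C$ for all $j$. We may also assume $v(c)\in C$, as otherwise $u=0$ works.

\begin{claim}
The remaining indices $j$ all have the same sign.
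\end{claim}

Suppose $j<0<j'$, and let $\gamma$ be the fixed point of $\chi_j$. Since $\chi_j(\delta)>\delta$ exactly when $\delta<\gamma$, we have $\gamma>C$. Take $\delta$ in the window and put $\mu=(\delta+\gamma)/2$. Then $\mu\le\chi_j(\delta)$, so $\mu\in C$. But $\chi_{j'}(\mu)\ge\chi_{j'}(\delta)+2(\mu-\delta)>\gamma$. This contradiction proves the claim.

\smallskip
\noindent\fbox{Case: all $j$ are positive.}

Extend scalars to an algebraic closure, and rescale the $e_k$ to have value $v(c)$. The equation $u+\sum T_ju=c$ becomes
\[
y_k+\sum\nolimits_{j,l}m_{kjl}\,y_l^{p^j}=c_k,\qquad v(m_{kjl})>0,\quad v(c_k)\ge0 .
\]
By Hensel's lemma it has exactly one integral solution. The original system over $F$ has the identity as its Jacobian matrix, so the corresponding $u$ is separable over $F$. It is Galois invariant by uniqueness. Hence $u\in U$, and $v(u)\ge v(c)$.

\smallskip
\noindent\fbox{Case: all $j$ are negative.}

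Give $U\otimes F^{\tr}$ the valuation basis $(e_k)$. With $q=p^{-j}$, extend $T_j$ by
\[
T_j\Bigl(\sum t^Ia_{I,k}^q\,e_k\Bigr)=\sum a_{I,k}\,T_j(t^Ie_k).
\]
This extension is Galois equivariant, and it obeys the same bound by \eqref{basis}. Put $R=1+\sum T_j$. As $\chi_j(\delta)>\delta$ on all of $C$, we have
\[
v(Ry)=v(y)\ \text{ if }v(y)\in C,\qquad v(Ry)>C\ \text{ if }v(y)>C .
\]
Proposition \ref{cartier} provides $y$ with $Ry=c$, defined over a finite tame Galois extension $L/F$. Then $v(y)=v(c)$. Moreover $v(\sigma y-y)>C$ for all $\sigma\in\Gal(L/F)$, because $R(\sigma y-y)=0$.

Choose an integral $b\in L$ of trace $1$, and set $u=\sum_\sigma\sigma(by)\in U$. The difference $u-y=\sum_\sigma\sigma(b)(\sigma y-y)$ has value $>C$. Hence $v(u)=v(c)$ and $v(Ru-c)>C$.
\end{proof}

\noindent\fbox{\textbf{Situation}}

\smallskip
Let $C$ be a cut and let $g=\sum_kg_k(X_k)$, where each $g_k\in K[X]$ is additive and has a distinguished term $b_kX^{Q_k}$, $b_k\neq0$. Write $g^\circ=\sum b_kX_k^{Q_k}$. We assume:
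\begin{itemize}
\item[(i)] $v(g^\circ(x))=\min_kv(b_kx_k^{Q_k})$ for every tuple $x$ in $K$.
\item[(ii)] There is a window of $C$ such that, whenever $\delta=v(b_k)+Q_k\gamma$ lies in it, every other term $aX^Q$ of $g_k$ satisfies $v(a)+Q\gamma>\delta$.
\end{itemize}
Let $U=\sum b_kK^{Q_k}$ be the image of $g^\circ$.

\begin{prop}[Cleaning]\label{clean}
Suppose that $K$ satisfies {\rm(S)} and {\rm(H)}. In the situation above there is an additive projection $P:K\to U$ with the following properties.
\begin{itemize}
\item[(1)] $v(a)=\min\{v(Pa),v(a-Pa)\}$ for all $a\in K$.
\item[(2)] For all sufficiently large $\delta_0\in C$ and every $c\in K$ with $v(c)\ge\delta_0$, there is a tuple $x$ in $K$ with
\[
v(g^\circ(x))\ge\delta_0,\qquad v(g(x))\ge\delta_0,\qquad v\bigl(P(c-g(x))\bigr)>C .
\]
\end{itemize}
\end{prop}

\begin{proof}
Put $Q=\max Q_k$ and $F=K^Q$. This field is isomorphic to $K$, so it satisfies (S) and (H). By (i) and \eqref{basis}, the elements $b_kt^{Q_kI}$ with $I\in\{0,\dots,Q/Q_k-1\}^r$ form a valuation basis of $U$ over $F$. By \eqref{basis} again, $\gr K$ has dimension $[K:F]$ over the graded field $\gr F$. So this basis extends to a valuation basis of $K$ over $F$. The associated projection $P$ satisfies (1).

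By (i), $g^\circ$ is a bijection onto $U$. For $j\ne0$, let $a_{kj}$ be the coefficient of $X^{Q_kp^j}$ in $g_k$, and define
\[
T_j(g^\circ(x))=P\Bigl(\sum\nolimits_ka_{kj}x_k^{Q_kp^j}\Bigr),\qquad \beta_j=\min_k\bigl(v(a_{kj})-p^jv(b_k)\bigr),
\]
omitting those $j$ for which all $a_{kj}$ vanish. Then $T_j$ is $p^j$-linear over $F$. The hypotheses of Lemma \ref{key} follow from (i) and (ii), and $Pg=(1+\sum T_j)g^\circ$. Apply the lemma to $Pc$ and write $u=g^\circ(x)$. Every term of $g(x)$ has value at least $\delta_0$, since $\chi_j(\delta_0)>\delta_0$.
\end{proof}

\section{Analysis of pseudo direct sums}

\begin{prop}\label{HA}
Under {\rm(S)}, condition {\rm(H)} implies {\rm(A)}.
\end{prop}

\begin{proof}
Let $S=\sum f_i(K)$ be pseudo direct, with all $f_i\ne0$. Suppose that $\{v(c-s)\mid s\in S\}$ has no maximum, and let $C$ be the cut it generates.

\smallskip
\noindent\textbf{Step 1.} Leading terms of a single image.

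Let $f=\sum a_jX^{p^j}$ be one of the $f_i$. The function $\psi(\gamma)=\min_j(v(a_j)+p^j\gamma)$ is an increasing bijection of $\Gamma$ with finitely many breaks. Choose a window $W$ such that one term $bX^q$ is strictly dominant on $\psi^{-1}(W)$. For $\delta\in W$ consider the groups
\[
B_\delta=\{x\in K\mid\psi(v(x))\ge\delta\}\ \subset\ H_\delta=\{x\in K\mid v(f(x))\ge\delta\}.
\]
For $x\in H_\delta$, the Newton polygon gives a root $h$ of $f(X)-f(x)$ with $\psi(v(h))\ge\delta$, and $x-h$ is a root of $f$. Two elements leading to the same root of $f$ are congruent modulo $B_\delta$. So $H_\delta/B_\delta$ is finite.

For $\delta\le\delta'$ in $W$, strict dominance gives $H_{\delta'}\cap B_\delta=B_{\delta'}$. Thus $H_{\delta'}/B_{\delta'}\to H_\delta/B_\delta$ is injective, and after shrinking $W$ all these maps are bijective.

Let $a=f(x)$ have value $\delta\in W$, and take $\delta'>\delta$ in $W$. Write $x=x'+y$ with $x'\in H_{\delta'}$ and $y\in B_\delta$. Then
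\begin{equation}\label{lead}
v(a-by^q)>v(a).
\end{equation}
We fix one window $W$ that works for all $f_i$.

\smallskip
\noindent\textbf{Step 2.} Leading terms of $S$.

Let $q_i$ be the degree of the dominant term of $f_i$, and put $Q=\max q_i$. List the polynomials $f_i(t^IX^{Q/q_i})$, $I\in\{0,\dots,Q/q_i-1\}^r$, as $g_1,g_2,\dots$. Their images lie in $S$, and their dominant terms $b_kX^Q$ satisfy (ii).

Let $s\in S$ with $v(s)\in W$. By pseudo directness, \eqref{lead} and \eqref{basis}, the initial form of $s$ lies in the $\gr K^Q$-span of the initial forms of the $b_k$. Keep only a subfamily of the $g_k$ for which these initial forms are a basis of the span. Then (i) holds as well. With $P$ as in Proposition \ref{clean}, we obtain
\begin{equation}\label{star}
v(s-Ps)>v(s)\qquad\text{for all }s\in S\text{ with }v(s)\in W .
\end{equation}

\smallskip
\noindent\textbf{Step 3.} Cleaning $c$.

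Take $\delta_0\in W$ large. After subtracting an element of $S$, we have $v(c)\ge\delta_0$. Proposition \ref{clean} yields $c'\in c+S$ with $v(c')\ge\delta_0$ and $v(Pc')>C$. By the definition of $C$, we have $v(c')\in W$, and there is $s\in S$ with $v(c'-s)>v(c')$. Then $v(s)=v(c')$ and $v(Ps)>v(s)$. Together with \eqref{star}, this is absurd.
\end{proof}

\section{Analysis of nests in several variables}

Let $\xi=(\xi_1,\dots,\xi_N)$ be nests with cuts $C_1,\dots,C_N$. A \emph{box} of $\xi$ is a product of one ball from each nest. It has a center $a\in K^N$ and radii $\gamma\in\prod C_i$. We write $\partial_\alpha$ for the Hasse derivatives.

\begin{defn}
A polynomial $h\in K[X_1,\dots,X_N]$ is \emph{stable} on the box if
\[
v(h(a))<v(\partial_\alpha h(a))+\alpha\cdot\gamma\qquad\text{for all }\alpha\ne0 .
\]
The family $\xi$ is \emph{free} if every nonzero polynomial is stable on some box.
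\end{defn}

By Taylor's formula, stability is independent of the center and passes to smaller boxes. It implies $v(h(x)-h(a))>v(h(a))$ at all points $x$ of the box in any valued extension.

\begin{lem}\label{free}
Let $K$ be henselian and $\xi$ free. Then $\xi$ has a limit $Y$ in an ultrapower of $K$ such that $K(Y)/K$ is purely transcendental and immediate, and $K$ is existentially closed in the henselization $K(Y)^h$.
\end{lem}

\begin{proof}
Take an ultrafilter on the directed set of boxes containing all tails, and let $Y$ be the class of the centers. For $h\ne0$ and a center $a$ of a small box, we have $v(h(Y)-h(a))>v(h(a))$. This gives the first two assertions. The ultrapower is henselian, so it contains $K(Y)^h$.
\end{proof}

Call a cut $C$ \emph{sharp} if $C+\varepsilon\ne C$ for every $\varepsilon>0$.

\begin{lem}\label{sharp}
Suppose that $K$ satisfies {\rm(S)} and {\rm(H)}, and that all $C_i$ are sharp. Then there are a free family of nests, possibly empty, and a polynomial map over $K$ which sends each of its limits to a limit of $\xi$.
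\end{lem}

\begin{proof}
We use induction on $N$, and may assume that $\xi$ is not free. It suffices to find a polynomial change of coordinates after which one of the nests has a limit in $K$, since that nest can then be dropped.

By a \emph{relation} we mean a sharp cut $C$, an element $c\in K$ and a nonzero additive polynomial $\varphi=\sum\varphi_i(X_i)$ such that
\begin{itemize}
\item each term $aX^Q$ of $\varphi_i$ satisfies $v(a)+QC_i=C$, and
\item for each $\delta\in C$ we have $v(\varphi-c)\ge\delta$ on some box.
\end{itemize}

\smallskip
\noindent\textbf{Step 1.} A relation exists.

Let $h\ne0$ have least degree among the polynomials stable on no box. Choose a box, with radii $\gamma$, on which all nonzero $\partial_\alpha h$ with $\alpha\ne0$ are stable. For these $\alpha$, let $\eta_\alpha$ be the constant value of $\partial_\alpha h$ on the box, and consider the cuts
\[
D_\alpha=\Bigl\{\eta_\alpha+\alpha\cdot\gamma'\ \Big|\ \gamma'\in\prod C_i\Bigr\}.
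\]

Suppose that $X^\alpha$ is not additive. Choose $i$ and $j$ such that the $j$-th $p$-adic digit of $\alpha_i$ is nonzero, and let $X^\beta=X_i^{p^j}$. By Lucas's theorem, $\partial_{\alpha-\beta}\partial_\beta h$ is a nonzero $\F_p$-multiple of $\partial_\alpha h$. The stability of $\partial_\beta h$ gives
\[
\varepsilon:=\eta_\alpha+(\alpha-\beta)\cdot\gamma-\eta_\beta>0 .
\]
Since $D_\beta$ is sharp, we get $D_\alpha\supset D_\beta+\varepsilon\supsetneq D_\beta$.

Hence the smallest cut $C$ among the $D_\alpha$ is attained only by additive monomials, and it is sharp. Pass to a box so small that all Taylor terms with $D_\alpha\ne C$ have value $>C$ on it, and move its center to $0$. Let $\varphi$ be the sum of the terms of $h$ with $D_\alpha=C$.

Given $\delta\in C$, take a still smaller box on which all $\eta_\alpha+\alpha\cdot\gamma'$ are at least $\delta$. As $h$ is not stable there, $v(h)\ge\delta$ on it. So $v(\varphi+h(0))\ge\delta$ on it, and $(C,-h(0),\varphi)$ is a relation.

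\smallskip
\noindent\textbf{Step 2.} We can arrange (i).

Let $b_iX^{Q_i}$ be the term of highest degree of each nonzero $\varphi_i$. Suppose (i) fails for these terms. Then there are a set $J$ of at least two indices and elements $c_i\in K^\times$ such that all $b_ic_i^{Q_i}$, $i\in J$, have the same value $\mu$, while their sum has value $>\mu$. Let $l\in J$ have the largest $Q_l$, and substitute
\[
X_l=c_lX_l',\qquad X_i=X_i'+c_i(X_l')^{Q_l/Q_i}\quad(i\in J,\ i\ne l),
\]
leaving the other variables alone. Put $C_l'=C_l-v(c_l)$. From $\mu+Q_lC'_l=C$ we get $v(c_i)+(Q_l/Q_i)C'_l=C_i$. So the substitution carries $\xi$ to a family of nests with cuts $C_l'$ and $C_i$ $(i\ne l)$, and it matches their limits.

In the new coordinates only $\varphi_l$ changes, and its degree is at most $Q_l$. Each of its terms $aX^Q$ satisfies $v(a)+QC'_l\supset C$. If the inclusion is strict, the term varies only by elements of value $>C$ on a small box, so we can delete it and adjust $c$. Since $C$ is sharp, this removes the term of degree $Q_l$. We obtain a relation with smaller $\sum\deg\varphi_i$, the sum being over the nonzero $\varphi_i$. After finitely many repetitions, (i) holds.

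\smallskip
\noindent\textbf{Step 3.} Condition (ii) holds.

A lower term of $\varphi_i$ has value $\chi(\delta)$ when the highest term has value $\delta$. Here $\chi$ is affine of slope at most $1/p$, and $\chi(C)=C$. Let $\gamma_0$ be its fixed point. If $\gamma_0\in C$, pick $\delta>\gamma_0$ in $C$. For $\delta'\ge\delta$ in $C$ we get $\delta'+(\delta-\gamma_0)\le\chi^{-1}(\delta')\in C$, contrary to sharpness. So $\gamma_0>C$, and $\chi(\delta)>\delta$ on $C$.

\smallskip
\noindent\textbf{Step 4.} Cleaning produces a limit.

Take $\delta_0\in C$ large. After a translation, $0$ lies in a box on which $v(\varphi^\circ)\ge\delta_0$ and $v(\varphi-c)\ge\delta_0$. In particular $v(c)\ge\delta_0$. Let $x$ be given by Proposition \ref{clean}, applied in the variables that occur in $\varphi$.

For $\delta\in C$ and $a$ in a sufficiently small box, we have $v(P\varphi(a-x))\ge\delta$. If $\varphi^\circ(a-x)$ had value $<\delta$, then $P\varphi(a-x)$ would have that same value by Step 3. So by (i),
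\[
v\bigl(b_i(a_i-x_i)^{Q_i}\bigr)\ge\delta\qquad\text{whenever }\varphi_i\ne0 .
\]
Since $v(b_i)+Q_iC_i=C$, each such $x_i\in K$ is a limit of $\xi_i$.
\end{proof}

\begin{prop}\label{HN}
Under {\rm(S)}, condition {\rm(H)} implies {\rm(N)}, with an extension of the form $K(Y)^h$.
\end{prop}

\begin{proof}
The cuts $C_i$ have a common stabilizer $\Delta=\{\varepsilon\in\Gamma\mid C_i+\varepsilon=C_i\}$, which is a convex subgroup. Let $w$ be the corresponding coarsening and $\kappa=Kw$.

\smallskip
\noindent\fbox{Case 1: the sets $C_i/\Delta$ have largest elements.}

If the largest coset in $C_i$ misses $vK$, the balls of $\xi_i$ are eventually equal. Then $\xi_i$ has a limit in $K$, and we drop it. For the other nests, affine changes of coordinates make the largest coset equal to $\Delta$ and the centers eventually integral. The $w$-residues of the centers then converge to elements $z_i$ of the completion $\hat\kappa$ of $(\kappa,\bar v)$.

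By Corollary \ref{perm} (2), $\kappa$ has a $p$-basis as in (S). It stays $p$-independent in the immediate extension $\hat\kappa$, so $\hat\kappa/\kappa$ is separable. Renumber so that $z'=(z_1,\dots,z_m)$ is a separating transcendence basis of $\kappa(z)/\kappa$.

The family $(\xi_1,\dots,\xi_m)$ is free. Indeed, scale a nonzero polynomial so that it has a nonzero $w$-reduction. This reduction does not vanish at $z'$, so the polynomial is stable for large radii in $\Delta$.

Let $Y$ be as in Lemma \ref{free}. The $w$-residue field of $K(Y)$ is the valued field $\kappa(z')$. That of $K(Y)^h$ is henselian, so it contains $\kappa(z')^h$. Each $z_i$ is separable algebraic over $\kappa(z')$ and is approximated arbitrarily well by elements of $\kappa$. Thus $z_i\in\kappa(z')^h$ by Krasner's lemma. Any lifts of the $z_i$ to $K(Y)^h$ are limits of the $\xi_i$.

\smallskip
\noindent\fbox{Case 2: the sets $C_i/\Delta$ have no largest elements.}

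The $\xi_i$ then define nests for $w$, with sharp cuts $C_i/\Delta$ and with the same limits in any ultrapower of $(K,v,w)$. By Corollary \ref{perm} (2), we can apply Lemmas \ref{sharp} and \ref{free} to $(K,w)$. We find a purely transcendental extension $K(Y)$ inside such an ultrapower which contains limits of the $\xi_i$ and is immediate for $w$. It is then immediate for $v$, and its henselization for $v$ also lies in the ultrapower.
\end{proof}

\section{Test polynomials and the converse implications}

\begin{defn}
A \emph{test polynomial} of slope $\rho\in\Gamma$ is $e=\sum_{i=0}^ne_iX^{p^i}\in K[X]$, with $n\ge1$ and $e_0=1$, such that $v(e_i)\ge(1-p^i)\rho$ for all $i$, with equality for $i=n$. We set
\[
e^*(x)=\sum\nolimits_i\lambda_{p^i}(e_ix),\qquad v_\rho=v+\rho .
\]
We say that $K$ \emph{passes the test} $e$ if for each $c\in K$ there is $x\in K$ with $v_\rho(c-e^*(x))\ge0$.
\end{defn}

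By \eqref{lambda}, we have
\begin{equation}\label{est}
v_\rho(\lambda_{p^i}(e_ix))\ge v_\rho(x)/p^i .
\end{equation}
So $e^*$ maps $\{v_\rho\ge0\}$ into itself, and $v_\rho(e^*(x)-x)>v_\rho(x)$ when $v_\rho(x)<0$. In particular:
\begin{equation}\label{improve}
\text{every approximation with }v_\rho(c-e^*(x))<0\text{ can be improved.}
\end{equation}
Put $Q=p^n$. For $x=\sum t^Ix_I^Q$ we have $e^*(x)=\sum_If_I(x_I)$, where
\[
f_I(X)=\sum\nolimits_i\lambda_{p^i}(e_it^I)X^{Q/p^i}
\]
is an additive polynomial. By \eqref{est}, every $y$ in a valued extension satisfies
\begin{equation}\label{fI}
v_\rho(f_I(y))\ge\min\{\varepsilon,\varepsilon/Q\},\qquad\varepsilon=v_\rho(t^Iy^Q).
\end{equation}

\begin{prop}\label{tests}
Assume {\rm(S)}.
\begin{itemize}
\item[(1)] Each of {\rm(A)} and {\rm(N)} implies that $K$ passes every test.
\item[(2)] If $K$ passes the test $e$, and $b\in K^{\tr}$ is a root of $e$, then $bK\subset\theta K^{\tr}$.
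\item[(3)] $K^{\tr}$ is spanned over $K$ by roots of test polynomials.
\end{itemize}
\end{prop}

\begin{proof}
(1) \underline{Assume (A).} By \eqref{improve}, it is enough to show that $\sum f_I(K)=e^*(K)$ is pseudo direct. Let $0\ne s=e^*(x)$. We shall choose $x$ so that all $f_I(x_I)$ have value at least $v(s)$, which proves this.

If $v_\rho(s)\le0$, then $v_\rho(x)\ge v_\rho(s)$, and \eqref{basis} and \eqref{fI} apply to the given $x$. If $v_\rho(s)>0$, we look for $x$ of the form $y^Q/e_n$, so that $v_\rho(x)=Qv_\rho(y)$. The equation $e^*(x)=s$ becomes
\[
y+\sum\nolimits_{i<n}\lambda_{p^i}(e_i/e_n)\,y^{Q/p^i}=s .
\]
Substitute $y=sZ$ and divide by $s$. By \eqref{est}, the nonlinear terms have coefficients of positive value. Hensel's lemma gives a solution with $v(y)=v(s)$. Then $v_\rho(x)=Qv_\rho(s)$, and \eqref{basis} and \eqref{fI} apply again.

\underline{Assume (N).} Suppose that $v_\rho(c-e^*(x))<0$ for all $x\in K$. By \eqref{improve}, these values generate a cut $C$. For $\delta\in C$, the set $\{x\mid v_\rho(c-e^*(x))\ge\delta\}$ is a coset of $\{v_\rho\ge\delta\}$. By \eqref{basis}, the coordinates $x_I$ of its elements define nests with cuts $(C-\rho-v(t^I))/Q$.

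Let $(y_I)$ be limits in an extension as in (N). Then $v_\rho(c-\sum f_I(y_I))>C$ by \eqref{fI}. The value $v(c-\sum f_I(y_I))$ lies in $vK\cup\{\infty\}$, because the extension is immediate. By existential closedness it is attained at a tuple in $K$, contrary to the definition of $C$.

(2) Let $b\ne0$. The Newton polygon gives $v(b)=\rho$. For $c\in K$, write $c=e^*(x)+y$ with $v(by)\ge0$. By \eqref{lambda},
\[
b\,e^*(x)=\sum\nolimits_i\lambda_{p^i}(b^{p^i}e_ix)\equiv x\,e(b)=0\pmod{\theta K^{\tr}} .
\]
By Hensel's lemma, $by=z^p-z=\theta(z^p)$ for some $z\in K^{\tr}$.

(3) Let $\pi^{q-1}\in K^\times$, and let $L/K$ be finite and unramified. By Fact 2 it suffices to span $\pi L$. For $0\ne\bar a\in Lv$, the $\F_q$-span of the conjugates of $\bar a$ is the set of roots of a separable polynomial $\sum\bar g_iX^{q^i}$ over $Kv$ with $\bar g_0=1$. Lift it to $g=\sum g_iX^{q^i}$ of the same degree, with $g_0=1$. By Hensel's lemma, $\bar a$ lifts to a root $a\in L$ of $g$. Then $\pi a$ is a root of
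\[
\pi g(X/\pi)=\sum g_i\pi^{1-q^i}X^{q^i}\in K[X],
\]
a test polynomial of slope $v(\pi)$. As $\bar a$ runs through a basis of $Lv/Kv$, the lifts $a$ form a basis of $L/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{HA} and \ref{HN} show that (H) implies (A) and (N). Proposition \ref{tests} gives both converses. The remaining assertions are in Corollary \ref{perm}.
\end{proof}

\section{Comparison with class field theory and with tame fields}

\subsection{Proof of Theorem \ref{lcft}}
A model of (AKE) satisfies (S) with $r=1$ and $t_1=t$. We identify $v(t)$ with $1$. By Theorem \ref{main}, condition (a) is equivalent to (H).

\smallskip
\noindent\textbf{Step 1.} (a) $\Leftrightarrow$ (b).

The polynomial $e=X-t^{-j}X^q$ is a test polynomial of slope $\rho=j/(q-1)$, and $e^*(x)=x-x_j$ for $x=\sum_{i<q}t^ix_i^q$. Since $0\le\rho<1$, the conditions $v_\rho\ge0$ and $v\ge0$ agree on $K$. So (b) says that $K$ passes these tests. The field $K^{\tr}$ is generated by $\overline{\F}_p$ and the roots of $t$ of order prime to $p$, so the roots of these polynomials span it over $K$. Now apply Proposition \ref{tests} (1) and (2).

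\smallskip
\noindent\textbf{Step 2.} (a) $\Rightarrow$ (c).

By Corollary \ref{perm} (1), we have $\Br(L^{\tr})[p]=0$. The finite subextensions of $L^{\tr}/L^{\ur}$ have degree prime to $p$, so $\Br(L^{\ur})[p]=0$. For a prime $\ell\ne p$, a Sylow $\ell$-subgroup of the inertia group is $\mathbb Z_\ell$, because $vL$ is a $\mathbb Z$-group. Hence $\Br(L^{\ur})[\ell]=0$.

\smallskip
\noindent\textbf{Step 3.} (c) $\Rightarrow$ (d).

Let $L_n/L$ be unramified of degree $n$. By Hensel's lemma every unit of $L$ is a norm from $L_n$, so $\Br(L_n/L)\cong vL/n\,vL\cong\mathbb Z/n$. As for local fields \cite[XIII]{S}, this gives $\Br(L^{\ur}/L)\cong\mathbb Q/\mathbb Z$. Restriction to a finite extension $M$ multiplies the invariant by $(vM:vL)[Mv:Lv]$, which equals $[M:L]$ as $K$ is defectless.

So far we have used only (AKE). Under (c), we have $\Br(L)=\Br(L^{\ur}/L)$. Together with Hilbert's Theorem 90, these are the axioms of a class formation, and (d) is its reciprocity isomorphism \cite[XI]{S}.

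\smallskip
\noindent\textbf{Step 4.} (d) $\Rightarrow$ (H).

Let $L/K$ be finite and tame, and let $a\in L$ with $[a,t)\ne0$. This class is split by the cyclic extension $M/L$ given by $x^p-x=a$. By (d), the group $\Br(M/L)\cong L^\times/N_{M/L}M^\times$ has order $p$. By the first paragraph of Step 3, it contains the unramified classes of order $p$. Therefore $[a,t)$ is unramified, and it vanishes over $K^{\tr}$. Hence $\Br(K^{\tr})[p]=0$. \qed

\begin{cor}
\begin{itemize}
\item[(1)] A model $K$ of {\rm(AKE)} for which $K^{\ur}$ is a $C_1$ field satisfies {\rm(PDOA)}.
\item[(2)] For $k=\F_p$, the axioms {\rm(AKE)} do not imply the reciprocity law.
\end{itemize}
\end{cor}

\begin{proof}
Finite extensions of a $C_1$ field have trivial Brauer group, so (1) follows from Theorem \ref{lcft}. For (2), Kuhlmann's model in \ref{1.2} violates (b) with $q=p$ and $j=0$.
\end{proof}

\subsection{Comparison table}
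For $r=0$, Theorem \ref{main} recovers the characterizations of tame fields recalled in \ref{1.3}.

\medskip
\begin{center}
\begin{tabular}{l|l|l}
 & perfect fields & $[K:K^p]=p^r$\\ \hline
condition on $K^{\tr}$ & algebraically closed & $H_p^{r+1}(K^{\tr})=0$\\
basic equation & $x^p-x=c$ & $\sum_It^Ix_I^p-x_0=c$\\
approximation & Artin--Schreier cleaning & (PDOA)\\
nests & one at a time & several at a time
\end{tabular}
\end{center}
\medskip

\begin{rem}
(1) Several nests are needed in (N). In Kuhlmann's model each single nest has a limit of the required kind, by Kaplansky's theorem, because the model is henselian and defectless. Yet (N) fails there.

(2) Our results do not settle the completeness of $(\mathrm{AKE})+(\mathrm{PDOA})$ or the decidability of $k((t))$. Condition (N) produces \emph{some} immediate extension in which $K$ is existentially closed, whereas the known proof for tame fields handles \emph{every} immediate extension. By Theorem \ref{lcft}, the completeness problem is equivalent to the following question: is every model of (AKE) that obeys the reciprocity law elementarily equivalent to $k((t))$?
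\end{rem}

\end{document}
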